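\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\m}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\muA}{\mu^{\mathrm A}}
\newcommand{\GFF}{\mu^{\mathrm{GFF}}}
\newcommand{\YMH}{\mu^{\mathrm{YMH}}}
\newcommand{\rc}{\mathrm c}
\newcommand{\ro}{\mathrm o}
\newcommand{\eps}{\varepsilon}
\newcommand{\wick}[1]{{:}#1{:}}
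\DeclareMathOperator{\Tr}{Tr}

\title{A sharp covariance criterion for the\\ 2D Abelian Yang--Mills--Higgs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We couple a Higgs field with polynomial potential on the two-dimensional torus to a Gaussian gauge field with an arbitrary translation-invariant covariance $(\gamma_p)$. We prove that the renormalised partition functions have a finite positive limit and the gauge marginals converge in total variation if and only if $\sum_p\gamma_p^2\log^2|p|<\infty$. In that case the Laplace transforms of the joint laws converge, and the limiting gauge marginal is equivalent to the free one. Barashkov, Chandra, Chevyrev, Koller and Mohamed treated the Maxwell covariance $\gamma_p=|p|^{-2}$. For $\gamma_p=|p|^{-2\mathsf s}$ our criterion reads $\mathsf s>1/2$, which allows gauge fields of every regularity above $-1/2$. The proof rests on a lower tail bound for the renormalised magnetic energy of a Brownian loop soup.
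\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The model and problem}

In the Abelian Yang--Mills--Higgs (YMH) model on $\T^2=\R^2/\Z^2$, a complex scalar field $\phi$ interacts with itself and with a real vector field $A$. In the Coulomb gauge $\operatorname{div}A=0$, the free gauge field is Gaussian apart from its spatial mean. To describe it, let $\Gamma=2\pi\Z^2\setminus\{0\}$, choose unit vectors $\nu_p=\nu_{-p}$ orthogonal to $p\in\Gamma$, and put $e_p(x)=\nu_pe^{\ii p\cdot x}$. Given an even function $\gamma\colon\Gamma\to[0,\infty)$, let $\muA$ be the law of
\begin{equation}\label{eq:A}
A=\vartheta+\sum_{p\in\Gamma}\sqrt{\gamma_p}\,\xi_p\,e_p .
\end{equation}
Here the $\xi_p$ are standard complex Gaussians, independent except that $\xi_{-p}=\bar\xi_p$, and $\vartheta$ is an independent uniform point of $(0,2\pi]^2$. The YMH measure is formally proportional to
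\begin{equation}\label{eq:formal}
\exp\Big(-\int_{\T^2}\Big(|(\nabla+\ii A)\phi|^2+|\phi|^2+\sum_{j=0}^na_j|\phi|^{2j}\Big)\Big)\dd\phi\dd\muA(A),
\qquad n\ge2,\quad a_n>0 .
\end{equation}

The Maxwell action $\frac12\|\operatorname{curl}A\|_2^2$ corresponds to $\gamma_p=|p|^{-2}$. For this covariance, Barashkov, Chandra, Chevyrev, Koller and Mohamed \cite[Theorem~1.1]{BCCKM} proved that the Laplace transforms of renormalised approximations to \eqref{eq:formal} converge, and that the limit has a gauge marginal absolutely continuous with respect to $\muA$. Their proof freezes $A$ and analyses the covariant Laplacian of a field in $C^{-\kappa}$ with $\kappa$ small.

We determine exactly for which $\gamma$ such a theorem holds. The examples to keep in mind are $\gamma_p=|p|^{-2\mathsf s}$, which come from the gauge-invariant actions $\frac12\|\,|\nabla|^{\mathsf s-1}\operatorname{curl}A\|_2^2$. The field $A$ then has regularity just below $\mathsf s-1$. The exponent $\mathsf s=1/2$ is that of the three-dimensional Maxwell field restricted to a plane.

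\subsection{Regularised measures and the main result}

For smooth divergence-free $A$, let $L_A=(\nabla+\ii A)^*(\nabla+\ii A)$. Let $\GFF_A$ be the law of the circular complex Gaussian field with $\E[\phi(x)\bar\phi(y)]=(L_A+1)^{-1}(x,y)$. Its normalising constant, relative to that at $A=0$, is
\[
D(A)=\exp\int_0^\infty e^{-t}\Tr\big(e^{-tL_A}-e^{-tL_0}\big)\frac{\dd t}{t}.
\]
The vacuum polarisation $\Pi_p$ is defined by requiring the quadratic part of $-\log D(A)$ to be $\frac12\sum_p\Pi_p|\hat A(p)|^2$ for mean-zero $A$. Wick products are always taken relative to the flat covariance $(L_0+1)^{-1}$, and we write
\[
\rho=\wick{|\phi|^2},\qquad V_j=\int_{\T^2}\wick{|\phi|^{2j}},\qquad V=\sum_{j=0}^na_jV_j .
\]

A \emph{cutoff} is a finite symmetric set $\Lambda\subset\Gamma$. Let $A_\Lambda$ be \eqref{eq:A} with the sum restricted to $\Lambda$. The mass and vacuum energy counterterms are $\rc_\Lambda=\sum_{p\in\Lambda}\gamma_p$ and $\ro_\Lambda=\frac12\sum_{p\in\Lambda}\gamma_p\Pi_p$. We define the probability measure
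\begin{equation}\label{eq:mu}
\dd\mu_\Lambda(A,\phi)=\frac{1}{\cZ_\Lambda}\,D(A_\Lambda)\,e^{\ro_\Lambda+\rc_\Lambda V_1-V}\dd\GFF_{A_\Lambda}(\phi)\dd\muA(A),
\end{equation}
and write $f_\Lambda$ for the density of its gauge marginal with respect to $\muA$. For $\gamma_p=|p|^{-2}$, the law of $(A_\Lambda,\phi)$ is the regularised measure of \cite{BCCKM} after its Higgs cutoff has been removed; see Appendix~\ref{app}. A limit $\Lambda\uparrow\Gamma$ is understood along every increasing sequence of cutoffs with union $\Gamma$. Finally, set
\[
\|\gamma\|_*=\Big(\sum_{p\in\Gamma}\gamma_p^2\log^2|p|\Big)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $a_n>0$, and let $\gamma\colon\Gamma\to[0,\infty)$ be even. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\|\gamma\|_*<\infty$.
\item[\rm(b)] As $\Lambda\uparrow\Gamma$, $\cZ_\Lambda$ converges in $(0,\infty)$ and $f_\Lambda$ converges in $L^1(\muA)$.
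\end{enumerate}
If they hold, there is a probability measure $\YMH$, independent of the sequence of cutoffs, with the following properties.
\begin{enumerate}
\item[\rm(i)] Its gauge marginal is $f\muA$ with $f>0$ almost surely. Moreover $f_\Lambda\to f$ in $L^q(\muA)$ for every $q<\infty$, and $\|f_\Lambda-f\|_{L^2(\muA)}\lesssim\|\gamma\one_{\Lambda^c}\|_*^\theta$ for every $\theta\in(0,\frac12)$.
\item[\rm(ii)] Let $\kappa>0$, and let $\mathcal B$ be a separable Banach space of distributions which contains the smooth vector fields and has full $\muA$-measure. There is $\eta>0$ such that
\[
\lim_{\Lambda\uparrow\Gamma}\int e^{-h(A_\Lambda,\phi)}\dd\mu_\Lambda=\int e^{-h}\dd\YMH<\infty
\]
for all continuous $h\colon\mathcal B\times H^{-\kappa}\to\R$ with $|h(A,\phi)|\le C+\eta\big(\|A\|_{\mathcal B}^2+\|\phi\|_{H^{-\kappa}}^{2n}\big)$ for some $C$.
\end{enumerate}
\end{theorem}

No smoothness, monotonicity or isotropy of $\gamma$ is assumed. Under (a) one may always take $\mathcal B=H^{-1/2}$. For $\gamma_p=|p|^{-2\mathsf s}$, condition (a) means $\mathsf s>1/2$.

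\begin{remark}
The growth condition in \cite[Section~6]{BCCKM} is written with $\|\phi\|_{C^{-\kappa}}^{2n}$, although the tameness estimate there uses $H^{-\kappa}$. In (ii) the Sobolev norm cannot be replaced by the H\"older norm when $\kappa<1/n$. Indeed, fix $A$ and shift $\phi$ by a bump of height $y$ and width $y^{1-n}$. The Cameron--Martin cost and the mean of $V$ are $O(y^2)$, while the $C^{-\kappa}$ norm of the bump is at least $cy^{1-\kappa(n-1)}$. Jensen's inequality, with $y\to\infty$, gives $\int\exp(\eta\|\phi\|_{C^{-\kappa}}^{2n})\dd\mu_\Lambda=\infty$ for every $\eta>0$.
\end{remark}

\subsection{Main ingredients}

\paragraph{Integrating out the gauge field.}
We never construct an operator with rough coefficients. Symanzik's representation replaces $\phi$ by a Brownian loop soup with occupation field $\rho$ and current $J$. Averaging over $A$ then produces the weight $e^{-W}$, where
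\[
W=\sum_p\gamma_p\big(\tfrac12|J(e_p)|^2-\rho(1)-\tfrac12\Pi_p\big).
\]
Since $W$ is linear in $\gamma$, and finitely many modes are harmless, it suffices to treat small $\|\gamma\|_*$.

\paragraph{A lower tail bound.}
Theorem~\ref{thm:tail} states that $-W\lesssim\|\gamma\|_*(H+U)$ outside an event of probability $2e^{-H}$, where $U$ is controlled by the quartic Wick power $V_2$. To prove it, we write $J$ as a continuous martingale and condition on the exceptional event, which adds a drift to $J$. The term of $W$ that is quadratic in the drift has the favourable sign, and the cross term is controlled by the quadratic variation.

\paragraph{The logarithm.}
Between frequencies $e^{\ell/2}$ and $e^\ell$, we bound the quadratic variation by a weight whose $L^2$ norm is of order $\ell$. We then sum over dyadic $\ell$ without loss. This gives precisely the norm $\|\gamma\|_*$, which is also forced by the growth $\Pi_p\sim\pi^{-1}\log|p|$.

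\subsection{Beyond the threshold}

When (a) fails, Theorem~\ref{thm:main} produces some sequence of cutoffs along which convergence fails. For power laws it already fails along discs, and further polynomial counterterms do not help.

\begin{theorem}\label{thm:singular}
Let $\gamma_p=|p|^{-2\mathsf s}$ with $0<\mathsf s\le1/2$. Let $\mu_T$ be the measure \eqref{eq:mu} for $\Lambda=\{p\in\Gamma:|p|\le T\}$. The coefficients may depend on $T$, subject to $a_n(T)>0$ and $\max_j|a_j(T)|\lesssim T^{2-\delta}$ for some $\delta>0$. If the laws of $(V_1,\dots,V_n)$ under $\mu_T$ are tight, then there are sets $\mathcal G_T$ with $\mu_T(A\in\mathcal G_T)\to1$ and $\muA(\mathcal G_T)\to0$ as $T\to\infty$.
\end{theorem}

This is a statement about total variation. We do not decide whether other counterterms give a non-trivial weak limit for $\mathsf s\le1/2$.

\subsection{Related work}

\begin{itemize}
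\item The Abelian model was constructed by Brydges, Fr\"ohlich and Seiler \cite{BFS}, and by King \cite{King}. Recent approaches use the Langevin dynamic \cite{BC}, the variational method \cite{BCCKM}, and forward--backward equations, which give tightness in infinite volume \cite{He}. The non-Abelian measure on $\T^2$ is constructed in \cite{BCHZ}. These works concern the Maxwell or Yang--Mills action, in some cases with a mass term.

\item The loop representation is due to Symanzik \cite{Sym}. The loop soup was introduced in \cite{LW}, and Le Jan \cite{LJ} related renormalised powers of its occupation field to Wick powers. Smooth connections are treated in \cite{PeSa}. On the lattice, loop expansions give diamagnetic bounds for the gauge marginal \cite{BFS,CC}. Sections~\ref{sec:wick} and~\ref{sec:soup} adapt this known material, together with Nelson's argument \cite{Nel}.

\item The closest precursor of our method is the work of Sauzedde \cite{Sau}. For the Maxwell covariance he constructs the renormalised energy of a Brownian path, called the Amperean area, and proves that some of its exponential moments are finite. He proposes a loop construction of the YMH field. The step he identifies as missing is the finiteness of all negative exponential moments, possibly after adding a quartic term. Corollary~\ref{cor:moments} supplies such a bound for the whole soup on the torus.

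\item The conversion of entropy into a drift is due to F\"ollmer \cite{Fol}, and its use for ultraviolet stability follows Barashkov and Gubinelli \cite{BG}. Thresholds for singularity in scalar models are studied in \cite{GM,HKN}.
\end{itemize}

\subsection{Notation}

We write $P_t=e^{t\Delta}$ for the heat semigroup on $\T^2$ and $q_t$ for its kernel. Brownian motions have generator $\Delta$. The norm of $L^q(\T^2)$ is $\|\cdot\|_q$, and $y_\pm$ are the positive and negative parts of $y$. For a random variable $Y$ we use the Orlicz norm $\|Y\|_\psi=\inf\{a>0:\E e^{|Y|/a}\le2\}$. Constants $c,C$, and those implicit in $\lesssim$, never depend on $\Lambda$.

\section{Loop representation}

\subsection{Wick powers}\label{sec:wick}

Let $A$ be smooth and divergence-free, let $G_A$ be the kernel of $(L_A+1)^{-1}$, and put $G=G_0$. The Feynman--Kac--It\^o formula \cite[Section~15]{Sim} states that
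\[
e^{-tL_A}g(x)=\E_x\big[e^{\ii\int_0^tA(X_s)\cdot\dd X_s}g(X_t)\big].
\]
In particular $|G_A|\le G$. By the resolvent identity, $R_A=G_A-G$ satisfies
\[
R_A(x,y)=\int\big(2\ii\nabla G(x-z)\cdot A(z)-G(x-z)|A(z)|^2\big)G_A(z,y)\dd z .
\]
Translations act H\"older continuously on $\nabla G$ in $L^{3/2}$, and on $G$ in every $L^q$ with $q<\infty$. As $R_A$ is Hermitian, it is therefore H\"older continuous.

A Wick product relative to $G$ is a finite sum of Wick products relative to $G_A$, multiplied by values of $R_A$. Wick's theorem then shows that
\[
V_j(\mathbf y,\mathbf z)=\int\wick{\prod_{i=1}^j\phi(x+y_i)\bar\phi(x+z_i)}\dd x
\]
is a H\"older continuous function of $(\mathbf y,\mathbf z)$ with values in $L^2(\GFF_A)$. Its value at the origin is $V_j$.

\begin{lemma}\label{lem:wick}
There are $\delta>0$ and numbers $b_{j,i}(\tau)=O(\log^{j-i}(1/\tau))$, independent of $A$, such that for $j\le n$ and $\tau\le1/e$,
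\begin{equation}\label{eq:wick}
\Big\|\int(P_\tau\rho)^j-V_j-\sum_{i<j}b_{j,i}(\tau)V_i\Big\|_{L^2(\GFF_A)}\lesssim_A\tau^\delta .
\end{equation}
Consequently $V_j$ is $\GFF_A$-almost surely equal to a measurable function of $\rho$ which does not depend on $A$.
\end{lemma}

\begin{proof}
Expand $\prod_{i\le j}\rho(x+y_i)$ by the product formula for Wick products, and integrate against $\dd x\prod_iq_\tau(y_i)\dd y_i$. The formula is algebraic and involves only $G$. A term with $j-i$ contractions is a product of $j-i$ factors $G(y_a-y_b)$, $a\ne b$, and of $V_i$ evaluated at the uncontracted points. Each such factor is $O(\log(1/\tau))$ in every $L^q(q_\tau\otimes q_\tau)$. By H\"older continuity we may move the uncontracted points to the origin at a cost $O(\tau^\delta)$. This proves \eqref{eq:wick}.

Inverting this triangular system loses only powers of $\log(1/\tau)$. Hence $V_j$ is the almost sure limit, along $\tau=e^{-1},e^{-2},\dots$, of polynomial functionals of $\rho$ which do not depend on $A$.
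\end{proof}

Call a function $\Theta\ge0$ of $\rho$ \emph{thin} if $\GFF_0(\Theta>u)\lesssim_je^{-u^j}$ for every $j$. Sums and positive multiples of thin functions are thin.

\begin{lemma}\label{lem:nelson}
If $a_n>0$, there is a thin $\Theta$ with $V\ge c\,\rho(1)_+^n-\Theta$. Furthermore, there are a constant $C_0$ and a thin $\Xi$ such that $U=2V_2+\Xi$ satisfies
\begin{equation}\label{eq:U}
U\ge0,\qquad\|P_{e^{-j}}\rho\|_2^2\le U+C_0j^2\quad\text{for all integers }j\ge1 .
\end{equation}
In particular $\rho(1)^2\le U+C_0$.
\end{lemma}

\begin{proof}
We work under $\GFF_0$. Let $V^{(j)}$ and $V_1^{(j)}$ be the Wick polynomials of the smooth field $\phi_j=P_{e^{-j}}\phi$, whose variance is $O(j)$. Consider the three errors $V-V^{(j)}$, $V_1-V_1^{(j)}$, and the one in \eqref{eq:wick} for the square at $\tau=e^{-j}$. They lie in a fixed finite sum of Wiener chaoses and are $O(e^{-cj})$ in $L^2$. Let $j_*\ge1$ be the first index from which on all three are at most $1$ in modulus. By hypercontractivity, $\GFF_0(j_*>j)\lesssim\exp(-ce^{cj})$.

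Now $V^{(j)}\ge\frac{a_n}2\|\phi_j\|_2^{2n}-Cj^n$ and $\|\phi_j\|_2^2\ge V_1^{(j)}$. Taking $j=j_*$ gives $(c\rho(1)_+^n-V)_+\lesssim j_*^n$, which is the first claim.

For $j\ge j_*$ we have $\|P_{e^{-j}}\rho\|_2^2\le V_2+Cj|\rho(1)|+Cj^2$. Since $|\rho(1)|\le\|P_{e^{-j}}\rho\|_2$, this gives $\|P_{e^{-j}}\rho\|_2^2\le2V_2+C_0j^2$. The left side increases with $j$, so \eqref{eq:U} holds with $C_0j_*^2$ in place of $\Xi$. The least $\Xi\ge0$ for which it holds is a function of $\rho$, and is therefore thin.
\end{proof}

\subsection{The current of a loop}

Under $\mathbf P_t$, let $x\in\T^2$ be uniform, let $w\in\Z^2$ have weights proportional to $e^{-|w|^2/4t}$, and let $\omega=(X_s)_{s\le t}$ be a planar Brownian bridge from $x$ to $x+w$. The loop measure is
\[
\m=\int_0^\infty e^{-t}q_t(0)\,\mathbf P_t\,\frac{\dd t}t .
\]
Under $\m$ the duration $t$ has density $\lesssim t^{-2}e^{-t/2}$, and this density is $\gtrsim t^{-2}$ on $(0,1]$. Since $q_{t/2}\le2q_t(0)$, we have the following comparison on the torus:
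\begin{equation}\label{eq:half}
\text{each half of the loop has law at most twice that of stationary Brownian motion.}
\end{equation}
For any path, set
\[
J_\omega(B)=\int_0^tB(X_s)\cdot\dd X_s,\qquad\rho_\omega(u)=\int_0^tu(X_s)\dd s .
\]
For a loop, write
\[
r=t-s,\qquad b_s=\frac{x+w-X_s}{r},\qquad\zeta_s=1+\sqrt r\,|b_s| .
\]
Then $\dd X_s=b_s\dd s+\dd\beta_s$ for a Brownian motion $\beta$ which, together with $(x,t,w)$, determines the loop. Given $w$, the vector $b_s$ is Gaussian with mean $w/t$ and variance at most $2/r$ per coordinate. Also $\mathbf E_te^{|w|^2/8t}=2q_{2t}(0)/q_t(0)\le2$. Hence
\begin{equation}\label{eq:zeta}
\|\zeta_s^2\|_\psi\lesssim1\quad\text{under }\mathbf P_t,\text{ uniformly in }0\le s<t .
\end{equation}

\begin{lemma}\label{lem:current}
Let $B$ be smooth and divergence-free, and let $m_\omega(B)$ be the mean of $J_\omega(B)$ given $(x,t,w)$. Then $J_\omega(B)=m_\omega(B)+\int_0^tZ_s(B)\cdot\dd\beta_s$, where, with $\bar u=u(r-u)/r$,
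\begin{equation}\label{eq:Z}
Z_s(B)=B(X_s)+\int_0^r\Big[-\frac1rP_{\bar u}B+\Big(1-\frac ur\Big)\nabla\big(b_s\cdot P_{\bar u}B\big)\Big](X_s+ub_s)\dd u .
\end{equation}
For $p\in\Gamma$,
\begin{equation}\label{eq:Zp}
|Z_s(e_p)|^2\lesssim\zeta_s^2\min(1,r|p|^2),\qquad
-\frac{C}{1+r|p|^2}\le|Z_s(e_p)|^2-1\le\frac{C\zeta_s^2}{1+r|p|^2}.
\end{equation}
Moreover, $\Pi_p=\m(|J_\omega(e_p)|^2)$ and
\begin{equation}\label{eq:Pi}
\m(|m_\omega(e_p)|^2)\lesssim|p|^{-4},\qquad\mathbf E_t|J_\omega(e_p)|^4\lesssim t^2,\qquad\Pi_p=\frac1\pi\log|p|+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Consider a bridge of duration $r$ from $y$ to $z$, and put $b=(z-y)/r$. Its mean current is $b\cdot\int_0^rP_{\bar u}B(y+ub)\dd u$. For $B=e_p$ this holds because the components of the bridge along $\nu_p$ and along $p$ are independent. It is clear for constant $B$, and the general case follows by linearity. It\^o's formula, applied to the conditional expectation of $J_\omega(B)$, shows that $Z_s(B)-B(X_s)$ is the $y$-gradient of this mean. That is \eqref{eq:Z}.

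For $B=e_p$, put $E_u=e^{\ii up\cdot b_s-\bar u|p|^2}$. Then
\[
e^{-\ii p\cdot X_s}Z_s(e_p)=\nu_p\Big(1-\frac1r\int_0^rE_u\dd u\Big)+\ii p\,(\nu_p\cdot b_s)\int_0^r\Big(1-\frac ur\Big)E_u\dd u ,
\]
and the two terms are orthogonal. We have $\int_0^r|E_u|\dd u\le\min(r,4|p|^{-2})$ and $|1-E_u|\le r|p||b_s|+r|p|^2$. These bounds give \eqref{eq:Zp}.

They also give $|m_\omega(e_p)|\le|w|\min(1,4/(t|p|^2))$. As $\m(|w|^2/t^2)<\infty$, the first bound in \eqref{eq:Pi} follows. The second follows from the Burkholder--Davis--Gundy inequality and \eqref{eq:zeta}.

By the Feynman--Kac--It\^o formula and reversal of loops, $-\log D(A)=\m(1-\cos J_\omega(A))$. Together with translation invariance, this identifies $\Pi_p$. By \eqref{eq:Zp} and It\^o's isometry,
\[
\Pi_p=2\int_{|p|^{-2}}^\infty e^{-t}q_t(0)\dd t+O(1),
\]
which is the last claim.
\end{proof}

\subsection{The loop soup}\label{sec:soup}

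A \emph{configuration} consists of a Poisson process of loops with intensity $\alpha\m$, together with $k\ge0$ independent \emph{open paths} $\omega_1,\dots,\omega_k$. The open paths are Brownian motions started at uniform points, and $\bar t$ denotes the sum of their durations. For $g\in L^2(\m)$, let $I(g)$ be the compensated sum of $g$ over the loops. Define
\[
J(B)=I(J_\cdot(B))+\sum_{i\le k}J_{\omega_i}(B),\qquad\rho(u)=I(\rho_\cdot(u))+\sum_{i\le k}\rho_{\omega_i}(u).
\]
Write $J_p=J(e_p)$, and let $J_0\in\R^2$ be the total displacement of all paths. For finitely supported $\gamma$, the \emph{renormalised energy} is
\begin{equation}\label{eq:W}
W_\gamma=\sum_p\gamma_p\Big(\frac12|J_p|^2-\rho(1)-\frac\alpha2\Pi_p\Big).
\end{equation}
It has mean zero. We abbreviate $W_\Lambda=W_{\gamma\one_\Lambda}$.

Unless stated otherwise, $\alpha=1$. Let $\PP^k_R$ be the law under which the open paths have independent exponential durations of rate $R$, and put $\PP^k=\PP^k_1$. For a smooth function $\mathsf f$ on $(\T^2)^{2k}$, write
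\[
\mathsf f[\phi]=\int\mathsf f(\mathbf x,\mathbf y)\prod_{i\le k}\phi(x_i)\bar\phi(y_i)\dd\mathbf x\dd\mathbf y .
\]
For a permutation $\pi$, let $\mathsf f_\pi$ be the value of $\mathsf f$ when $x_i$ is the start of $\omega_i$ and $y_i$ is the end of $\omega_{\pi(i)}$.

\begin{proposition}[Symanzik's formula]\label{prop:sym}
For smooth divergence-free $A$ and bounded measurable $\Psi$,
\begin{equation}\label{eq:sym}
D(A)\int\mathsf f[\phi]\,\Psi(\rho)\dd\GFF_A=\sum_\pi\E^k\big[\mathsf f_\pi\,e^{\ii J(A)}\,\Psi(\rho)\big].
\end{equation}
\end{proposition}

\begin{proof}
Both sides are finite complex measures in $\rho$, so it suffices to take $\Psi=e^{\ii\rho(u)}$ with $u$ smooth and real. On both sides $\rho(u)$ has an exponential moment. By analytic continuation we may therefore assume that $\|u\|_\infty$ is small.

For $k=0$, the logarithm of the left side is
\[
\log D(A)+\ii\int u(x)R_A(x,x)\dd x+\sum_{j\ge2}\frac{\ii^j}j\Tr(uG_A)^j .
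\]
The Feynman--Kac--It\^o formula gives
\[
\int u(x)R_A(x,x)\dd x=\m\big((e^{\ii J_\omega(A)}-1)\rho_\omega(u)\big),\qquad
\frac1j\Tr(uG_A)^j=\frac1{j!}\m\big(e^{\ii J_\omega(A)}\rho_\omega(u)^j\big).
\]
So the logarithm equals $\m(e^{\ii g}-1-\ii g)$ with $g=J_\omega(A)+\rho_\omega(u)$. This is $\log\E^0e^{\ii I(g)}$.

For $k\ge1$, Wick's theorem multiplies the left side by the integral of $\mathsf f$ against the permanent of $(L_A+1-\ii u)^{-1}(x_i,y_j)$. By the Feynman--Kac--It\^o formula, this is the contribution of the open paths.
\end{proof}

Taking $A=0$ and $\mathsf f=1$, we see that the law of $\rho$ under $\PP^k$ is its law under $k!^{-1}|\phi(1)|^{2k}\GFF_0$. Thus $V_j$ and $U$ are defined as functions of the configuration. As $\phi(1)$ is a standard complex Gaussian, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ac}
\PP^k(\rho\in\cdot)\le2^k\,\GFF_0(\rho\in\cdot)^{1/2}.
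\end{equation}
By Lemma~\ref{lem:nelson} and truncation, we may include the factor $e^{\rc_\Lambda V_1-V}$ in $\Psi$. The unnormalised gauge density $F_\Lambda=\cZ_\Lambda f_\Lambda$ is therefore
\begin{equation}\label{eq:F}
F_\Lambda(A)=\E^0\big[e^{\ii J(A_\Lambda)+\ro_\Lambda+\rc_\Lambda\rho(1)-V}\big].
\end{equation}
Let $\chi$ be the characteristic function of $\vartheta$. Integrating \eqref{eq:sym} over the gauge field gives
\begin{equation}\label{eq:annealed}
\cZ_\Lambda\int\mathsf f[\phi]\,\Psi(\rho)\dd\mu_\Lambda=\sum_\pi\E^k\big[\mathsf f_\pi\,\chi(J_0)\,\Psi(\rho)\,e^{-W_\Lambda-V}\big].
\end{equation}
For $k=0$ we have $J_0\in\Z^2$, so $\chi(J_0)=\one_{\{J_0=0\}}$. This event has positive probability because $\m(w\ne0)<\infty$.

\section{Stability of the renormalised energy}

\subsection{Statement and set-up}

Until Section~\ref{sec:moments}, $\PP$ is the law of a configuration with integer $\alpha\ge1$ and with open paths of deterministic durations. Constants depend only on $\alpha$ and $C_0$.

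\begin{theorem}[Lower tail bound]\label{thm:tail}
Let $U$ satisfy \eqref{eq:U} for some $C_0$. There are $C_1,H_0$ such that, for every finitely supported even $\gamma\ge0$ and every $H\ge H_0+k+\bar t$,
\[
\PP\big(-W_\gamma>C_1\|\gamma\|_*(H+U)\big)\le2e^{-H}.
\]
\end{theorem}

We may assume that $U$ is the least variable satisfying \eqref{eq:U}, so that it is a function of the configuration. Fix $H$, and fix an event $E$ such that
\begin{equation}\label{eq:E}
\PP(E)\ge e^{-H},\qquad U\text{ is bounded on }E,\qquad\text{every loop has }t\le4H\text{ on }E .
\end{equation}
Put
\[
\Q=\PP(\,\cdot\mid E),\qquad\bar H=H+\E_\Q U,\qquad K=\sqrt H\log H .
\]
Our aim is to show $\E_\Q[-W_\gamma]\lesssim\|\gamma\|_*\bar H$. Since $\Q\le e^H\PP$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E_\Q Y\le H+\log\E e^Y
\end{equation}
for any random variable $Y$.

\begin{lemma}\label{lem:bernstein}
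Attach to each loop a function $g_\omega\ge0$ on $\T^2$, covariantly under translations. Suppose that $\big\|\,\|g_\omega\|_2\big\|_\psi\le a(t)$ under $\mathbf P_t$. Then
\[
\E_\Q\Big\|\sum_{\text{\rm loops}}g_\omega\Big\|_2^2\lesssim\m(\|g_\omega\|_1)^2+H\,\m(a(t)^2)+H^2\sup_ta(t)^2 .
\]
\end{lemma}

\begin{proof}
By translation invariance, the $\PP$-mean of the sum is the constant function $\alpha\m(\|g_\omega\|_1)$. We use the following inequality of Pinelis and Sakhanenko \cite{PiSa}. If independent centred vectors $Y_i$ in a Hilbert space satisfy $\sum_i\E\|Y_i\|^j\le\frac12j!\,\mathsf v\,a^{j-2}$ for all $j\ge2$, then
\[
\PP\Big(\Big\|\sum_iY_i\Big\|>y\Big)\le2e^{-y^2/(2\mathsf v+2ay)}.
\]
It passes to compensated Poisson sums by binomial approximation. Here we may take $\mathsf v\lesssim\m(a(t)^2)$ and $a\lesssim\sup_ta(t)$. Multiply the tail bound by $e^H$, cap it at $1$, and integrate against $2y\dd y$.
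\end{proof}

\subsection{Bounds on the quadratic variation}

For an open path set $\beta=X-X_0$, $Z_s(B)=B(X_s)$ and $m_\omega=0$. For $\ell\in\{2,4,8,\dots\}$ let
\[
\Gamma_\ell=\{p\in\Gamma:|p|>K,\ \ell/2<\log|p|\le\ell\}.
\]
We only consider non-empty blocks, so $e^\ell>K$. Let $\ell_\omega=\log(e+1/t)$ for a loop and $\ell_\omega=1$ for an open path. Define
\[
\lambda_\ell(\omega)=\max\Big(\frac{\ell}{\ell_\omega},\frac{\ell_\omega}\ell\Big)^{1/8}\ge1,\qquad\text{so that}\qquad\sum_\ell\lambda_\ell(\omega)^{-1}\lesssim1 .
\]
These factors will let us sum over the blocks by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:weight}
For each $\ell$ there is a random function $\sigma_\ell\ge0$ on $\T^2$ with $\E_\Q\|\sigma_\ell\|_2^2\lesssim\ell^2\bar H$, such that $\Q$-almost surely
\[
\sum_\omega\lambda_\ell(\omega)\int_0^t|Z_s(B)|^2\dd s\le\int_{\T^2}|B|^2\sigma_\ell
\]
simultaneously for all real $B$ in the span of $\{e_p:p\in\Gamma_\ell\}$.
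\end{lemma}

\begin{proof}
Write $\lambda=\lambda_\ell(\omega)$ and $\tau=e^{-10\ell}$. Call a loop \emph{short} if $t\le\tau$, and call all other paths \emph{long}. Long paths satisfy $\lambda\lesssim(\ell/\ell_\omega)^{1/8}\le\ell^{1/8}$, and
\begin{equation}\label{eq:lambda}
\m(\lambda^2t;\,t>\tau)\lesssim\ell^{1/4}+\int_1^{11\ell}(\ell/y)^{1/4}\dd y\lesssim\ell .
\end{equation}
The function $\sigma_\ell$ will be a constant multiple of the sum of three weights.

\paragraph{Short loops.}
By \eqref{eq:Zp} and the Cauchy--Schwarz inequality, $|Z_s(B)|^2\lesssim e^{4\ell}\zeta_s^2r\|B\|_2^2$. So we may use the constant function
\[
g_\omega=\one_{\{t\le\tau\}}\,\lambda\,e^{4\ell}\int_0^t\zeta_s^2\,r\dd s .
\]
Here $e^{4\ell}\le t^{-2/5}$ and $\lambda\lesssim t^{-1/10}$. By \eqref{eq:zeta}, we can take $a(t)\lesssim t^{3/2}\one_{\{t\le\tau\}}\le K^{-1}$. Lemma~\ref{lem:bernstein} gives the bound $C(1+H+H^2K^{-2})\lesssim H$.

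\paragraph{The integral term of long loops.}
Let $N_s(B)=Z_s(B)-B(X_s)$. Fix a smooth radial function $\Phi$ with $\Phi(p)=0$ for $|p|\le1/2$ and $\Phi(p)=1$ for $|p|\ge1$. Let $k_{\bar u}$ be the kernel of the multiplier $e^{-\bar u|p|^2}\Phi(p/K)$, so that $P_{\bar u}B=k_{\bar u}*B$. The function $\varpi_{\bar u}=|k_{\bar u}|+\sqrt{\bar u}\,|\nabla k_{\bar u}|$ satisfies
\[
\|\varpi_{\bar u}\|_1\lesssim e^{-c\bar uK^2},\qquad\|\varpi_{\bar u}\|_2\lesssim\bar u^{-1/2}e^{-c\bar uK^2}.
\]
The second bound follows from Parseval's identity. The first is immediate for $\bar uK^2\le1$, and otherwise follows by summing the usual heat kernel bounds over dyadic annuli.

Since $\bar u\le r$, formula \eqref{eq:Z} gives
\[
|N_s(B)|\lesssim\zeta_s\int_0^r(r\bar u)^{-1/2}(\varpi_{\bar u}*|B|)(X_s+ub_s)\dd u .
\]
Put $r_*=\min(r,K^{-2})$, and note that $\int_0^r\bar u^{-\theta}e^{-c\bar uK^2}\dd u\lesssim r_*^{1-\theta}$ for $0\le\theta<1$. Split $\bar u^{-1/2}=\bar u^{-3/8}\bar u^{-1/8}$ and apply the Cauchy--Schwarz inequality. This gives $|N_s(B)|^2\lesssim\int|B|^2n_s$, where
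\[
n_s=\frac{\zeta_s^2\,r_*^{1/4}}r\int_0^r\bar u^{-1/4}\varpi_{\bar u}(X_s+ub_s-\cdot)\dd u,\qquad
\|n_s\|_1\lesssim\zeta_s^2,\qquad\|n_s\|_2\lesssim\zeta_s^2\frac{\sqrt{r_*}}r .
\]
Take $g_\omega=\one_{\{\tau<t\le4H\}}\lambda\int_0^tn_s\dd s$. By \eqref{eq:zeta}, for $\tau<t\le 4H$ we can take
\[
a(t)\lesssim\lambda\int_0^t\frac{\sqrt{r_*}}r\dd r\lesssim\lambda\min\big(\sqrt t,\,K^{-1}\log H\big).
\]
Lemma~\ref{lem:bernstein} and \eqref{eq:lambda} give the bound $C(\ell^2+\ell H+\ell^{1/4}H)$.

\paragraph{The local term of long paths.}
This term is $\int|B|^2\dd\mathcal L'$, where $\mathcal L'=\sum_{\text{long}}\lambda\rho_\omega$. The spectrum of $|B|^2$ lies in $\{|p|\le2e^\ell\}$. So we may use as weight the modulus of the Fourier projection of $\mathcal L'$ onto that set. Its $L^2$ norm is at most $2\|P_\tau\mathcal L'\|_2$. We distinguish two cases.

\emph{Case $\ell<H^4$.} Let $\mathcal L=\sum_{\text{long}}\rho_\omega$, and let $\rho^<$ be the compensated sum of $\rho_\omega$ over the short loops. Then
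\[
0\le P_\tau\mathcal L=P_\tau\rho-P_\tau\rho^<+\alpha\m(t;\,t>\tau)\le|P_\tau\rho|+(P_\tau\rho^<)_-+C\ell .
\]
At a fixed point, $P_\tau\rho^<$ is a compensated sum of non-negative terms, with variance at most $\alpha q_{2\tau}(0)\m(t^2;\,t\le\tau)\lesssim1$. Since $e^{-y}-1+y\le y^2/2$ for $y\ge0$, its lower tail is sub-Gaussian with a bounded constant. Applying \eqref{eq:jensen} at each point gives $\E_\Q\|(P_\tau\rho^<)_-\|_2^2\lesssim H$. Using \eqref{eq:U} with $j=10\ell$, we obtain
\[
\E_\Q\|P_\tau\mathcal L'\|_2^2\lesssim\ell^{1/4}\,\E_\Q\|P_\tau\mathcal L\|_2^2\lesssim\ell^{1/4}(\ell^2+\bar H)\lesssim\ell^2\bar H .
\]

\emph{Case $\ell\ge H^4$.} For a Brownian motion of duration $t\le4H$,
\[
\|P_\tau\rho_\omega\|_2^2=2\int_0^t\!\int_s^tq_{2\tau}(X_{s'}-X_s)\dd s'\dd s .
\]
By the Markov property, the $j$-th moment of the inner integral is at most
\[
j!\Big(\int_0^tq_{2\tau+u}(0)\dd u\Big)^j\le j!\,(C\ell)^j .
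\]
Hence $\big\|\,\|P_\tau\rho_\omega\|_2^2\big\|_\psi\lesssim t\ell$. By \eqref{eq:half}, the same holds for loops.

Apply Lemma~\ref{lem:bernstein} to $g_\omega=\one_{\{\tau<t\le4H\}}\lambda P_\tau\rho_\omega$, with $a(t)\lesssim\lambda\sqrt{t\ell}$ on this range of $t$. By \eqref{eq:lambda}, the loops contribute at most $C(\ell^2+\ell^2H+\ell^{5/4}H^3)$. By \eqref{eq:jensen} and the Cauchy--Schwarz inequality, the open paths contribute at most $C\ell^{1/4}k\,\bar t\,\ell H\le C\ell^{5/4}H^3$. Since $H^2\le\ell^{1/2}$, the total is $\lesssim\ell^2H$.
\end{proof}

\subsection{Proof of the lower tail bound}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
As $W_\gamma$ is linear in $\gamma$, we can treat low and high modes separately.

\paragraph{Low modes.}
The Cauchy--Schwarz inequality and \eqref{eq:Pi} give
\[
\sum_{|p|\le K}\gamma_p\lesssim\|\gamma\|_*\frac K{\log K}\lesssim\|\gamma\|_*\sqrt H,\qquad\sum_{|p|\le K}\gamma_p\Pi_p\lesssim\|\gamma\|_*K .
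\]
Drop the terms $|J_p|^2$ and use $\rho(1)^2\le U+C_0$. These modes then contribute at most $C\|\gamma\|_*\bar H$ to $\E_\Q[-W_\gamma]$. From now on $\gamma$ is supported in $\{|p|>K\}$.

\paragraph{The drift.}
Let $\mathcal F_0$ be generated by the data $(x,t,w)$ of the loops and the starting points of the open paths. Let $\mathcal F_s$ be generated in addition by all the Brownian motions $\beta^\omega$ up to time $s$. By Girsanov's theorem in F\"ollmer's form \cite{Fol}, there are adapted drifts $v^\omega$ such that the processes $\tilde\beta^\omega=\beta^\omega-\int v^\omega\dd s$ are independent $(\mathcal F_s)$-Brownian motions under $\Q$, and
\begin{equation}\label{eq:follmer}
\E_\Q\sum_\omega\int_0^t|v^\omega_s|^2\dd s\le4\,\E_\Q\log\frac{\dd\Q}{\dd\PP}\le4H .
\end{equation}
By Lemma~\ref{lem:current}, $J=m+M+\mathcal D$ on the span of the $e_p$, where
\[
m=\sum_\omega m_\omega,\qquad M(B)=\sum_\omega\int_0^tZ_s(B)\cdot\dd\tilde\beta^\omega_s,\qquad\mathcal D(B)=\sum_\omega\int_0^tZ_s(B)\cdot v^\omega_s\dd s .
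\]
Put $\Sigma(B)=\sum_\omega\int_0^t|Z_s(B)|^2\dd s$. Since $\Sigma(e_p)$ is integrable under $\PP$, it is integrable under $\Q$. Hence
\[
\E_\Q[M(e_p)\mid\mathcal F_0]=0,\qquad\E_\Q|M(e_p)|^2=2\,\E_\Q\Sigma(e_p).
\]

Define the real vector field $B=\sum_p\gamma_pM(e_{-p})e_p$. Discarding the square of $m+\mathcal D$, we get
\[
\frac12\sum_p\gamma_p|J_p|^2\ge\frac12\sum_p\gamma_p|M(e_p)|^2+m(B)+\mathcal D(B).
\]
The term $m(B)$ has $\Q$-mean zero, because $m$ is $\mathcal F_0$-measurable. By \eqref{eq:follmer} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:two}
\E_\Q[-W_\gamma]\le\sum_p\gamma_p\,\E_\Q\Big[\rho(1)+\frac\alpha2\Pi_p-\Sigma(e_p)\Big]+2\sqrt{H\,\E_\Q\Sigma(B)} .
\end{equation}

\paragraph{The diagonal term.}
For a loop, let $y_p(\omega)=\int_0^t(|Z_s(e_p)|^2-1)\dd s$. By It\^o's isometry, the bracket in \eqref{eq:two} equals
\[
-I(y_p)+\frac\alpha2\m(|m_\omega(e_p)|^2).
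\]
Put $d(t)=|p|^{-1}\log(1+t|p|^2)\lesssim\sqrt t$. By \eqref{eq:Zp}, we have $|p|y_p\ge-Cd(t)$ and $\mathbf E_t(|p|y_p)^2\lesssim d(t)^2$. Therefore
\[
\log\E e^{-|p|I(y_p)}=\alpha\m\big(e^{-|p|y_p}-1+|p|y_p\big)\lesssim\int_0^\infty d(t)^2e^{C\sqrt t-t/2}\frac{\dd t}{t^2}\lesssim\int_0^\infty\log^2(1+y)\frac{\dd y}{y^2}.
\]
By \eqref{eq:jensen} and \eqref{eq:Pi}, the first term of \eqref{eq:two} is $\lesssim H\sum_p\gamma_p/|p|$. This is $\lesssim H\|\gamma\|_*$, since $\sum_p|p|^{-2}\log^{-2}|p|<\infty$.

\paragraph{The cross term.}
Let $B_\ell$ be the part of $B$ with frequencies in $\Gamma_\ell$, and put $\eps_\ell^2=\sum_{p\in\Gamma_\ell}\gamma_p^2$. The $i$-th component of $B_\ell(z)$ is $M(g_i(\cdot-z))$, where
\[
g_i=\sum_{p\in\Gamma_\ell}\gamma_p\,\nu_{p,i}\,e_{-p}
\]
is real and deterministic, with $\|g_i\|_2\le\eps_\ell$. By Lemma~\ref{lem:weight}, the quadratic variation of this martingale is at most $2\int|g_i(y-z)|^2\sigma_\ell(y)\dd y$. The Burkholder--Davis--Gundy inequality and Young's convolution inequality give
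\[
\E_\Q\|B_\ell\|_4^4\lesssim\eps_\ell^4\,\E_\Q\|\sigma_\ell\|_2^2 .
\]
Now $|Z_s(B)|^2\lesssim\sum_\ell\lambda_\ell(\omega)|Z_s(B_\ell)|^2$. Lemma~\ref{lem:weight} holds for all fields simultaneously, so it applies to the random fields $B_\ell$. Thus
\[
\E_\Q\Sigma(B)\lesssim\sum_\ell\E_\Q\big[\|B_\ell\|_4^2\|\sigma_\ell\|_2\big]\lesssim\sum_\ell\eps_\ell^2\,\E_\Q\|\sigma_\ell\|_2^2\lesssim\bar H\sum_\ell\ell^2\eps_\ell^2\lesssim\|\gamma\|_*^2\bar H .
\]

\paragraph{Conclusion.}
We have shown that $\E_\Q[-W_\gamma]\le C_1\|\gamma\|_*\bar H$ for every event $E$ satisfying \eqref{eq:E}. Intersect the event in the theorem with $\{U\le u\}$ and with the event that every loop has $t\le4H$. The result must have probability less than $e^{-H}$, since otherwise conditioning on it would contradict this bound. Now let $u\to\infty$, and note that $\alpha\m(t>4H)\le e^{-H}$ when $H_0$ is large.
\end{proof}

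\subsection{Exponential moments}\label{sec:moments}

Take $\alpha=1$ and $U=2V_2+\Xi$ from Lemma~\ref{lem:nelson}. Conditionally on the durations of the open paths, Theorem~\ref{thm:tail} says that
\begin{equation}\label{eq:Y}
-W_\gamma\le C_1\|\gamma\|_*(U+Y),\qquad Y\ge0,\qquad\E[e^{Y/2}\mid\text{durations}]\lesssim e^{(k+\bar t)/2}.
\end{equation}
Since $W_\gamma$ has mean zero, it follows that
\begin{equation}\label{eq:L1}
\E^k|W_\gamma|=2\,\E^k(W_\gamma)_-\lesssim_k\|\gamma\|_* .
\end{equation}

Next, fix $0<\eps<a_n/4$ and a cutoff $\Lambda_0$. For every $\Lambda$,
\[
-W_{\Lambda\cap\Lambda_0}\le\rc_{\Lambda_0}|\rho(1)|+\ro_{\Lambda_0}\le\eps U+C .
\]
The polynomial $V-4\eps V_2$ still has a positive leading coefficient. By Lemma~\ref{lem:nelson} there is therefore a thin $\Theta$, independent of $\Lambda$ and $k$, such that
\begin{equation}\label{eq:star}
-W_\Lambda-V\le\Theta+\eps Y\qquad\text{whenever }C_1\|\gamma\one_{\Lambda\setminus\Lambda_0}\|_*\le\eps .
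\end{equation}
Here $Y$ depends on $\Lambda$ and satisfies the bound in \eqref{eq:Y}.

\begin{corollary}\label{cor:moments}
Let $\|\gamma\|_*<\infty$ and $1\le q<\infty$.
\begin{enumerate}
\item[\rm(1)] For $k\ge0$ and $1\le R\le\max(k,1)$, we have $\sup_\Lambda\E^k_R\,e^{-q(W_\Lambda+V)}\le C^{k+1}$.
\item[\rm(2)] For each $k$, $W_\Lambda$ converges in $L^1(\PP^k)$ to a limit $W$, and $e^{-W_\Lambda-V}\to e^{-W-V}$ in $L^q(\PP^k)$.
\item[\rm(3)] Take $\alpha$ independent soups with potentials $V^1,\dots,V^\alpha$, and let $W_\Lambda$ be the energy of their union. Then \eqref{eq:L1} holds, and $e^{-W_\Lambda-\sum_iV^i}$ is bounded in $L^q$ uniformly in $\Lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\eps\le1/(4q)$ in \eqref{eq:star}, and $\Lambda_0$ so large that the condition there holds for all $\Lambda$. Then $\E^k_Re^{2q\eps Y}\le C^{k+1}$. Since $\PP^k_R\le R^k\PP^k$, \eqref{eq:ac} gives $\PP^k_R(\Theta>u)\lesssim(2R)^ke^{-u^3}$. For $u\ge2k$ we have $(2R)^k\le e^{u^2}$, so $\E^k_Re^{2q\Theta}\le C^{k+1}$. The Cauchy--Schwarz inequality proves (1).

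For $\Lambda\subset\Lambda'$ we have $W_{\Lambda'}-W_\Lambda=W_{\Lambda'\setminus\Lambda}$. So (2) follows from \eqref{eq:L1} and (1).

For (3), the union is a soup of intensity $\alpha\m$. It satisfies \eqref{eq:U} with $\alpha\sum_iU^i$ and $\alpha^2C_0$ in place of $U$ and $C_0$. The same argument then applies with $\eps<a_n/(4\alpha)$.
\end{proof}

\section{Construction of the measure}

In this section we assume $\|\gamma\|_*<\infty$ and prove (b), (i) and (ii) of Theorem~\ref{thm:main}. By \eqref{eq:annealed} and Corollary~\ref{cor:moments},
\[
\cZ_\Lambda\longrightarrow\E^0\big[\one_{\{J_0=0\}}e^{-W-V}\big]\in(0,\infty).
\]
Jensen's inequality on the event $\{J_0=0\}$ gives, for any $\gamma$ and any $V$,
\begin{equation}\label{eq:lower}
\cZ_\Lambda\ge c\exp\big(-C\,\E^0|W_\Lambda+V|\big).
\end{equation}
In the present case, \eqref{eq:L1} then shows that $\inf_\Lambda\cZ_\Lambda>0$.

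\subsection{The gauge marginal}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Use $\alpha$ independent copies of \eqref{eq:F}, and integrate over $A$. By Corollary~\ref{cor:moments}\,(3),
\[
\int F_\Lambda^\alpha\dd\muA=\E\big[\one_{\{J_0=0\}}e^{-W_\Lambda-\sum_iV^i}\big]\lesssim_\alpha1 .
\]
Now let $\Lambda'\supset\Lambda$ and $S=\Lambda'\setminus\Lambda$. Take two soups, and let $W^1,W^2$ be their separate energies. Then
\[
\int(F_{\Lambda'}-F_\Lambda)^2\dd\muA=\E\Big[\one_{\{J_0=0\}}e^{-W_\Lambda-V^1-V^2}\big(e^{-W_S}-e^{-W^1_S}-e^{-W^2_S}+1\big)\Big].
\]
Each of the four products is bounded in every $L^q$. For the two middle ones, assign half of the potential to each energy. We use $|e^{-y}-1|\le\min(1,|y|)(1+e^{-y})$, H\"older's inequality and \eqref{eq:L1}. They bound the last display by $C\|\gamma\one_S\|_*^{2\theta}$ for each $\theta<1/2$.

So $F_\Lambda$ converges to some $F\ge0$ in $L^2$ at the stated rate, and by interpolation in every $L^q$. The same then holds for $f_\Lambda=F_\Lambda/\int F_\Lambda\dd\muA$.

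It remains to prove $F>0$. For fixed smooth $B$, \eqref{eq:half} gives $\mathbf P_t(|J_\omega(B)|>y)\lesssim e^{-cy^2/t}$. Hence $\m(|J_\omega(B)|>y)\lesssim e^{-cy}$ for $y\ge1$, and $J(B)$ has an exponential moment.

Fix $\Lambda_0$. Let $z$ be the real coordinates of $(\vartheta,(\xi_p)_{p\in\Lambda_0})$, and let $\xi'$ be the remaining variables. For $\Lambda\supset\Lambda_0$, formula \eqref{eq:F} extends $F_\Lambda(z,\xi')$ holomorphically to a strip $|\operatorname{Im}z|<\delta$ which does not depend on $\Lambda$. Repeat the two-soup computation, integrating over $\xi'$ only. It shows that $F_\Lambda(z,\cdot)$ is Cauchy in $L^2$, uniformly in the strip, if $\delta$ is small.

Along a subsequence, $F_\Lambda(\cdot,\xi')$ therefore converges in $L^2_{\mathrm{loc}}$ of the strip for almost every $\xi'$. So $F(\cdot,\xi')$ is real analytic, and is either identically zero or almost everywhere positive. As $\Lambda_0$ is arbitrary, $\{F>0\}$ is a tail event of $(\xi_p)$ up to null sets. It has positive probability, and hence probability one.
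\end{proof}

\subsection{Exponential integrability of the Higgs field}

\begin{proposition}\label{prop:higgs}
For every $\kappa>0$ there is $\eta>0$ with $\sup_\Lambda\int\exp(\eta\|\phi\|_{H^{-\kappa}}^{2n})\dd\mu_\Lambda<\infty$.
\end{proposition}

\begin{proof}
We may assume $\kappa<1$. Apply Lemma~\ref{lem:nelson} to one half of $V$ in \eqref{eq:annealed}, and Corollary~\ref{cor:moments} to the other half. This gives $\mu_\Lambda(\rho(1)>y)\lesssim e^{-cy^n}$. By Markov's inequality, it now suffices to prove
\begin{equation}\label{eq:moment}
\int\|\phi\|_{H^{-\kappa}}^{2k}\one_{\{\rho(1)\le y\}}\dd\mu_\Lambda\le(Cy)^k,\qquad y\ge1,\quad k=\lceil y^n\rceil .
\end{equation}

Let $G^\kappa(z)\asymp|z|^{2\kappa-2}$ be the kernel of $(1-\Delta)^{-\kappa}$. We use \eqref{eq:annealed} with $\mathsf f=\prod_iP_\delta G^\kappa(x_i-y_i)$. The bounds below are uniform in $\delta$, and we let $\delta\downarrow0$ at the end by monotone convergence.

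Put $R=k/y\in[1,k]$. Since $\rho(1)=I(t)+\bar t$, on $\{\rho(1)\le y\}$ we have
\[
\frac{\dd\PP^k}{\dd\PP^k_R}\le R^{-k}e^{R\bar t}\le R^{-k}e^ke^{-RI(t)} .
\]
Also $k!R^{-k}\le y^k$. So it remains to show, for a uniformly random permutation $\pi$, that
\[
\E^k_R\big[\mathsf f_\pi\,e^{-RI(t)}\,e^{-W_\Lambda-V}\big]\le C^k .
\]
We apply H\"older's inequality to the three factors. The third is covered by Corollary~\ref{cor:moments}\,(1). For the second, and any fixed $q$,
\[
\log\E e^{-qRI(t)}=\m(e^{-qRt}-1+qRt)\lesssim R\log(2+R)\lesssim k .
\]

For the first factor, choose $q'>1$ with $(G^\kappa)^{q'}\lesssim G^{\kappa/2}$ pointwise. By Jensen's inequality, $(P_\delta G^\kappa)^{q'}\lesssim P_\delta G^{\kappa/2}$. Given $\pi$, the mean of $\mathsf f_\pi^{q'}$ is therefore at most $C^k$ times a product of traces, one for each cycle of $\pi$. Each is the trace of a power of the positive operator $P_\delta(1-\Delta)^{-\kappa/2}R(R-\Delta)^{-1}$. This operator has norm at most $1$, and trace at most some integer $N\lesssim R\le k$. Finally,
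\[
\frac1{k!}\sum_\pi N^{\#\text{cycles}(\pi)}=\binom{N+k-1}k\le2^{N+k}.
\]
This proves \eqref{eq:moment}.
\end{proof}

\subsection{Convergence of the Laplace transforms}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
By (i), and by Proposition~\ref{prop:higgs} with $\kappa/2$, the measures $\mu_\Lambda$ are tight on $\mathcal B\times H^{-\kappa}$.

Let $B$ be a real vector field with spectrum in $\Lambda_0\cup\{0\}$ for some cutoff $\Lambda_0$. For $\Lambda\supset\Lambda_0$, Proposition~\ref{prop:sym} gives
\[
\cZ_\Lambda\int e^{\ii\langle A,B\rangle}\mathsf f[\phi]\dd\mu_\Lambda=\sum_\pi\E^k\big[\mathsf f_\pi\,\chi_B\,e^{-W_{\Lambda\setminus\Lambda_0}-(V-\rc_{\Lambda_0}V_1)}\big].
\]
Here $\chi_B=e^{\ro_{\Lambda_0}}\int e^{\ii\langle A,B\rangle+\ii J(A_{\Lambda_0})}\dd\muA$ is bounded and does not depend on $\Lambda$. By Corollary~\ref{cor:moments}\,(2), the right side has a limit which is independent of the sequence of cutoffs. Monomials with unequal numbers of factors $\phi$ and $\bar\phi$ contribute zero, by phase invariance.

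Proposition~\ref{prop:higgs} allows us to expand the joint characteristic function in powers of $\phi$, uniformly in $\Lambda$. Hence it converges, and $\mu_\Lambda$ has a unique weak limit $\YMH$.

Under $\muA$, the fields $A_\Lambda$ are conditional expectations of $A$, so they converge to $A$ in $L^1(\muA;\mathcal B)$. By (i), the law of $(A_\Lambda,\phi)$ under $\mu_\Lambda$ therefore also converges to $\YMH$. Fernique's theorem, Jensen's inequality and the $L^2$ bound on $f_\Lambda$ give $\sup_\Lambda\int e^{\eta\|A_\Lambda\|_{\mathcal B}^2}\dd\mu_\Lambda<\infty$ for small $\eta$. Together with Proposition~\ref{prop:higgs}, and after decreasing $\eta$, this makes $e^{-h(A_\Lambda,\phi)}$ uniformly integrable.
\end{proof}

\section{Sharpness}

We detect the influence of the Higgs field by perturbing the variances of the gauge modes. Let
\[
\Q_\Lambda=\cZ_\Lambda^{-1}\one_{\{J_0=0\}}e^{-W_\Lambda-V}\,\PP^0 .
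\]
For an even function $\theta\colon\Lambda\to[0,\frac12]$, replace $\gamma_p$ by $(1+\theta_p)\gamma_p$ on $\Lambda$. Let $\mathcal R_\theta$ be the density of the resulting law of $A$ with respect to $\muA$. One-dimensional Gaussian integrals give
\begin{equation}\label{eq:R}
\int\mathcal R_\theta^2\dd\muA\le e^{\sum_p\theta_p^2},\qquad\int\mathcal R_\theta^{-1}\dd\muA\le e^{\sum_p\theta_p^2}.
\end{equation}
As in \eqref{eq:annealed},
\begin{equation}\label{eq:response}
\int\mathcal R_\theta(A)\,\Psi(\rho)\dd\mu_\Lambda=\E_{\Q_\Lambda}\Big[\Psi(\rho)\exp\Big(-\frac12\sum_{p\in\Lambda}\theta_p\gamma_p|J_p|^2\Big)\Big].
\end{equation}

\subsection{Necessity of the criterion}

\begin{proof}[Proof that (b) implies (a)]
Suppose that $\|\gamma\|_*=\infty$. We find $\delta>0$ such that every cutoff $\Lambda_0$ is contained in a cutoff $\Lambda$ with
\[
\cZ_\Lambda\ge(1+\delta)\cZ_{\Lambda_0}\qquad\text{or}\qquad\|f_\Lambda-f_{\Lambda_0}\|_{L^1(\muA)}\ge\delta .
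\]
Alternating this step with enlargements that exhaust $\Gamma$ then gives a sequence along which (b) fails.

\paragraph{The case where $\gamma_p\Pi_p$ does not tend to zero.}
Let $p\to\infty$ along a sequence with $\gamma_p\Pi_p\ge\eps>0$. For $p\notin\Lambda_0$,
\[
\frac{\cZ_{\Lambda_0\cup\{\pm p\}}}{\cZ_{\Lambda_0}}=\E_{\Q_{\Lambda_0}}e^{\gamma_p\Pi_pY_p},\qquad Y_p=1+\frac{2\rho(1)-|J_p|^2}{\Pi_p}.
\]
Translation invariance gives $\m(J_\omega(e_p)^2)=0$. By \eqref{eq:Pi}, $\m(|J_\omega(e_p)|^4)\lesssim1$ and $\Pi_p\to\infty$. Lyapunov's theorem shows that $J_p/\sqrt{\Pi_p}$ converges under $\PP^0$ to a standard complex Gaussian.

The loops longer than a fixed $t_0$ contribute $O(1)$ to $J_p$ in $L^2$. So the convergence persists under any probability density that depends only on those loops. Such densities are dense among all probability densities, so it persists under $\Q_{\Lambda_0}$. Hence
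\[
\liminf_{p\to\infty}\E_{\Q_{\Lambda_0}}e^{\eps Y_p}\ge\frac{e^\eps}{1+\eps}>1 .
\]
By Jensen's inequality, the ratio of partition functions has at least the same lower limit. This bound does not depend on $\Lambda_0$.

\paragraph{The case where $\gamma_p\Pi_p$ tends to zero.}
Fix a small $\eps\in(0,\frac12)$. Since $\sum_p(\gamma_p\Pi_p)^2=\infty$, there are finite symmetric sets $S_i$, escaping to infinity, with $\sum_{p\in S_i}(\gamma_p\Pi_p)^2\to\eps$. Let $\Lambda_i=\Lambda_0\cup S_i$. Let $\theta=\gamma\Pi\one_{S_i}$, and write $\mathcal R_i=\mathcal R_\theta$.

If $\eps$ is small enough in terms of $a_n$ alone, then \eqref{eq:star}, \eqref{eq:L1} and \eqref{eq:lower} show that the densities of $\Q_{\Lambda_i}$ are bounded in $L^2(\PP^0)$ as $i\to\infty$. The moment formula for Poisson sums gives
\[
\operatorname{Cov}(|J_p|^2,|J_{p'}|^2)=\Pi_p^2\one_{\{p'=\pm p\}}+\m\big(|J_\omega(e_p)|^2|J_\omega(e_{p'})|^2\big),
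\]
and the last term is bounded. So $\sum_p\theta_p\gamma_p|J_p|^2$ has mean $\sum_p\theta_p^2\to\eps$ and variance
\[
\lesssim\sum_{p\in S_i}\theta_p^4+\Big(\sum_{p\in S_i}\theta_p^2/\Pi_p\Big)^2\longrightarrow0 .
\]
It therefore tends to $\eps$ in $\Q_{\Lambda_i}$-probability as well. By \eqref{eq:response}, $\int\mathcal R_if_{\Lambda_i}\dd\muA\to e^{-\eps/2}$.

For large $i$, the functions $\mathcal R_i$ and $f_{\Lambda_0}$ are independent under $\muA$, and $\int\mathcal R_i^2\dd\muA\le2$ by \eqref{eq:R}. For any $N>0$ it follows that
\[
1-\frac2N\le\int\min(\mathcal R_i,N)f_{\Lambda_0}\dd\muA\le N\|f_{\Lambda_i}-f_{\Lambda_0}\|_{L^1(\muA)}+e^{-\eps/2}+o(1).
\]
Taking $N=4/(1-e^{-\eps/2})$ gives a positive lower bound on the distance which does not depend on $\Lambda_0$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Singularity for power laws}

\begin{lemma}\label{lem:small}
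For $\delta\in(0,1)$ there is $c>0$ such that, for all large $T$,
\[
\PP^0\Big(\sum_{0<|p|\le T}|J_p|^2\le cT^2\log T\Big)\le2\exp(-cT^{2-\delta}\log T).
\]
\end{lemma}

\begin{proof}
All sums are over $0<|p|\le T$. Put $\eps=T^{-\delta}$ and $B=\sqrt\eps\sum_p\xi_pe_p$. Then
\[
\E^0e^{-\frac\eps2\sum_p|J_p|^2}=\E_\xi\E^0e^{\ii J(B)}=\E_\xi e^{-\varphi(\xi)^2},\qquad\varphi(\xi)=2^{-1/2}\|e^{\ii J_\omega(B)}-1\|_{L^2(\m)} .
\]
By the triangle inequality and \eqref{eq:Pi}, the function $\varphi$ is Lipschitz with constant $\lesssim\sqrt{\eps\log T}\lesssim1$.

With $y(\omega)=\sum_p|J_\omega(e_p)|^2$, we have $\E_\xi\varphi^2=\m(1-e^{-\eps y/2})$. By \eqref{eq:Zp}, $\mathbf E_ty\gtrsim tT^2$ for $t\ge CT^{-2}$. By \eqref{eq:Pi}, $\mathbf E_ty^2\lesssim t^2T^4$. Hence
\[
\mathbf E_t(1-e^{-\eps y/2})\gtrsim\eps tT^2\qquad\text{for }CT^{-2}\le t\le c\eps^{-1}T^{-2}.
\]
Integrating against $t^{-2}\dd t$ gives $\E_\xi\varphi^2\gtrsim\eps T^2\log T$. Gaussian concentration now yields $\E_\xi e^{-\varphi^2}\le2e^{-c\eps T^2\log T}$, and Markov's inequality finishes the proof.
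\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
We may assume $\delta<2\mathsf s$, so that $\rc_\Lambda+\ro_\Lambda\lesssim T^{2-\delta}$. Then $\E^0|W_\Lambda+V|\lesssim T^{2-\delta}$, and \eqref{eq:lower} gives $\cZ_\Lambda\ge\exp(-CT^{2-\delta})$.

Fix $N$, and let $\Psi$ be the indicator of $\{\max_j|V_j|\le N\}$. On this event the density of $\Q_\Lambda$ is at most $\exp(C_NT^{2-\delta})$. Take $\theta_p=1/T$ in \eqref{eq:response}. Since $\gamma_p\ge1/T$ on $\Lambda$, Lemma~\ref{lem:small} gives
\[
\int\mathcal R_\theta\Psi\dd\mu_T\le T^{-c/2}+2\exp\big(C_NT^{2-\delta}-cT^{2-\delta}\log T\big)\longrightarrow0 .
\]
By the tightness assumption, $\mathcal R_\theta\to0$ in $\mu_T$-probability. On the other hand, $\int\mathcal R_\theta^{-1}\dd\muA$ is bounded by \eqref{eq:R}. So we may take $\mathcal G_T=\{\mathcal R_\theta\le\eps_T\}$, with $\eps_T\to0$ slowly enough.
\end{proof}

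\appendix

\section{Comparison of the regularisations}\label{app}

Let $\gamma_p=|p|^{-2}$. In \cite{BCCKM} the gauge field is $\ii A$, the Higgs field is $\sqrt2\phi$, and the potential $\mathcal V$ is related to ours by $\mathcal V(2y)=y+\sum_ja_jy^j$. That paper also uses a Higgs cutoff $N$. Its Sections~4 and~5 show that $N$ can be sent to infinity at a fixed gauge cutoff $\Lambda$. We check that the result is \eqref{eq:mu}.

Write $A$ for $A_\Lambda$. In our normalisation, the reference Gaussian measure of \cite{BCCKM} has covariance $(L_A+1+z)^{-1}$, for a real number $z$ depending on $A$. The potential is $V-(\rc_\Lambda+z)V_1$. Up to an additive constant whose limit does not depend on $\Lambda$, the determinant term is
\[
\int_0^N\Tr\Big((L_0+1+u)^{-1}-(L_A+1+z+u)^{-1}-z(L_0+1+u)^{-2}\Big)\dd u-\ro_\Lambda .
\]
Add and subtract $(L_A+1+u)^{-1}$ under the trace, and let $N\to\infty$. The limit is
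\[
-\log D(A)+\log{\det}_2(1+zG_A)+z\int R_A(x,x)\dd x-\ro_\Lambda ,
\]
where $\det_2$ is the Carleman determinant. The two middle terms add up to $-\log\int e^{-zV_1}\dd\GFF_A$.

The reference measure is the normalisation of $e^{-zV_1}\GFF_A$. Multiplying it by the weights of the determinant term and of the potential therefore gives
\[
D(A)\,e^{\ro_\Lambda+\rc_\Lambda V_1-V}\,\GFF_A ,
\]
which is the weight in \eqref{eq:mu}.

\end{document}
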